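# Two viscosity minima of a dilute Fermi gas in the BCS-BEC crossover

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the static shear viscosity $\eta$ of the unpolarized zero-range Fermi gas at every interaction strength $1/(k_Fa)$, to leading order for $T\gg\varepsilon_F$. Atom-atom, atom-dimer and dimer-dimer collisions are all included, with no analytic continuation and no truncation of the collision operator. The result is the viscosity of the atomic gas times a universal function of the dimer fraction. We enclose this function to about $\pm3\%$ and prove that it has exactly one minimum. Both $\eta$ and its ratio to the entropy density therefore have two minima across the crossover. The lower one is at unitarity. The second is on the molecular side, at $1/(k_Fa)\simeq[\frac34(T/\varepsilon_F)\ln(T/\varepsilon_F)]^{1/2}$, where $\eta$ is $0.614\pm0.020$ times its value at the opposite scattering length. We also show that elastic $s$-wave collisions of nondegenerate atoms and dimers cannot lower $\eta$ by more than a factor 1.54 from its value at unitarity.

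## I. INTRODUCTION

Near a broad Feshbach resonance, the ratio $\eta/s$ of shear viscosity to entropy density in a Fermi gas falls to a few times the Kovtun-Son-Starinets (KSS) value $\hbar/4\pi k_B$ [1]. Expansion experiments place the smallest viscosity on the Bose-Einstein condensation (BEC) side, near $1/(k_Fa)=0.25$ [2]. Wlazłowski, Quan and Bulgac [3] computed the coupling dependence by quantum Monte Carlo (QMC) for $T/\varepsilon_F=0.26$–$0.5$. Their data suggest a minimum $\eta/s\approx0.2\,\hbar/k_B$ near $1/(k_Fa)=0.4$. That calculation requires an analytic continuation with a model spectrum, and it stops at $1/(k_Fa)=0.5$. The authors point out that a kinetic description of the paired gas would need dimer collisions.

Other calculations also leave the molecular side incomplete. The Boltzmann equation for atoms alone gives a viscosity that is even in $a$ [4]. Bluhm and Schäfer [5] obtained a small shift of its minimum from medium corrections near unitarity. The self-consistent $T$-matrix approximation gives a minimum on the BEC side [6,7], but it omits dimer-dimer collisions, which Ref. [6] lists as an open problem. Liao *et al.* [8] treat a narrow resonance, and only at positive detuning. Maki and Enss [9] used a Bose-Fermi mixture for the BEC limit of a $p$-wave gas.

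Here we obtain the whole curve, from free atoms to tightly bound dimers, in the controlled limit $T\gg\varepsilon_F$. We establish a minimum on the BEC side, give analytic bounds on its position and depth, and show that it is distinct from the minimum at unitarity. To our knowledge this two-minimum structure has not been found before. Our limit does not include the degenerate temperatures of Ref. [3], so we do not give a new value for the absolute minimum of $\eta/s$.

## II. METHOD

We set $\hbar=m=k_B=1$ and define

$$
\theta=\frac{T}{\varepsilon_F},\qquad b=\frac{1}{a^2T},\qquad z_0=\frac{n\lambda^3}{2}=\frac{4\,\theta^{-3/2}}{3\sqrt\pi},\qquad L=\ln\frac1{z_0},
$$

where $n$ is the total density of atoms and $\lambda=\sqrt{2\pi/T}$. For $a>0$ there is a dimer with binding energy $E_b=bT$.

At atomic fugacity $z\ll1$, the densities of free atoms and dimers are $n_1=2z/\lambda^3$ and $n_2=2^{3/2}z^2e^b/\lambda^3$. Let $r=n_2/n_1$, and let $\chi=2n_2/n=2r/(1+2r)$ be the fraction of atoms that are bound. The Saha equation and the ideal-mixture entropy are

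$$
\frac{\chi}{(1-\chi)^2}=2^{3/2}z_0e^b,\qquad \frac sn=\Big(1-\frac\chi2\Big)L+O(1). \tag{1}
$$

For $a<0$ we set $\chi=0$.

We take the linearized Boltzmann equation as the leading order of the fugacity expansion. For atoms it has been derived from the Kubo formula in Ref. [10]. Quantum statistics and triple collisions give relative corrections $O(z_0)$. Elastic collisions suffice on the BEC side for the following reasons.

- For $b<L/2$, Eq. (1) gives $\chi=O(z_0^{1/2})$. Dimers collide or break up at a rate comparable to the atomic collision rate, so dropping them changes $\eta$ by a fraction $O(\chi)$.
- For $b>L/2$, breakup and its inverse are suppressed by $e^{-b}<z_0^{1/2}$, up to powers of $b$. Their slowness does not enhance $\eta$, because shear does not couple to the scalar chemical mode.

The error of this description is thus $O(z_0^{1/2})$, up to logarithms. This power counting is the physical input of the paper. The bounds and the uniqueness proof below are exact statements about the resulting collision operator.

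Write the relative distortion of the Maxwellian of species $i$ as $\phi_i(\mathbf c)$, where $\mathbf c=\mathbf p/\sqrt{m_iT}$, $m_1=1$ and $m_2=2$. The functions $\phi_i$ transform like $c_xc_y$. The viscosity obeys the variational principle [11]

$$
\frac\eta T=\max_\phi\frac{(\alpha_1+r\alpha_2)^2}{Q_{11}+rQ_{12}+r^2Q_{22}},\qquad \alpha_i=\langle c_xc_y\phi_i\rangle, \tag{2}
$$

$$
Q_{ij}=\frac{1}{2(1+\delta_{ij})}\Big\langle v\int d\sigma_{ij}\,(\Phi-\Phi')^2\Big\rangle . \tag{3}
$$

Brackets denote Gaussian averages, $v$ is the relative speed, $\Phi=\phi_i+\phi_j$ is summed over the two colliding particles, and $\Phi'$ is its value after the collision. By spin symmetry the atoms act as one species with the isotropic cross section $\sigma_{11}=2\pi/(k^2+a^{-2})$, where $k$ is the relative momentum. This is half the opposite-spin cross section, since only half of the partners scatter.

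To bound Eq. (2) from both sides, put $M_i=m_i/(m_i+m_j)$ and

$$
\mathbf c_i=\sqrt{M_i}\,\mathbf G+\sqrt{M_j}\,\mathbf g,\qquad \mathbf c_j=\sqrt{M_j}\,\mathbf G-\sqrt{M_i}\,\mathbf g .
$$

The vectors $\mathbf G$ and $\mathbf g$ are independent standard Gaussians, and a collision only rotates $\mathbf g$. The collision energy is $Tt$ with $t=g^2/2$, and $v=\sqrt{2Tt/\mu_{ij}}$, where $\mu_{ij}$ is the reduced mass. Expanding $\Phi=\sum_\ell\Phi_\ell$ in spherical harmonics of $\hat{\mathbf g}$ gives

$$
(1+\delta_{ij})Q_{ij}=\sum_{\ell\ge1}\langle w_\ell\Phi_\ell^2\rangle,\qquad w_\ell=v\int d\sigma_{ij}\,[1-P_\ell(\cos\vartheta)]\ge0 . \tag{4}
$$

Consider the normalized functions $Y_1=(G_xg_y+G_yg_x)/\sqrt2$ and $Y_2=g_xg_y$, which have $\ell=1$ and $\ell=2$. Averaging either one over the velocity of one particle leaves a multiple of $c_xc_y$ for the other. Hence, for every $\phi$,

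$$
A_1\equiv\langle\Phi Y_1\rangle=\sqrt{2M_iM_j}\,(\alpha_i-\alpha_j),\qquad A_2\equiv\langle\Phi Y_2\rangle=M_j\alpha_i+M_i\alpha_j .
$$

For the trial functions $\phi_i=\alpha_ic_xc_y$, the only terms in Eq. (4) are $\Phi_\ell=A_\ell Y_\ell$ with $\ell=1,2$. For arbitrary $\phi$ we drop $\ell\ge3$ and use the Cauchy-Schwarz inequality $A_\ell^2\le\langle w_\ell\Phi_\ell^2\rangle\langle Y_\ell^2/w_\ell\rangle$. We obtain

$$
\begin{aligned}
(1+\delta_{ij})Q_{ij}&=\nu_1A_1^2+\nu_2A_2^2\quad\text{(trial functions)},&\nu_\ell&=[w_\ell]_\ell,\\
(1+\delta_{ij})Q_{ij}&\ge\tilde\nu_1A_1^2+\tilde\nu_2A_2^2\quad\text{(all }\phi),&\tilde\nu_\ell&=1/[w_\ell^{-1}]_\ell .
\end{aligned}\tag{5}
$$

Here $[\,\cdot\,]_\ell$ is the average with weight $t^{\ell+1/2}e^{-t}/\Gamma(\ell+\frac32)$.

Inserted in Eq. (2), the first line gives a lower bound on $\eta$, which is the first Chapman-Enskog approximation [11]. The second gives an upper bound, in the spirit of the complementary bounds of Jensen, Smith and Wilkins [12]. In both cases only a maximization over $\alpha_1,\alpha_2$ remains. If $Q_{11}=\alpha_1^2$, $Q_{22}=d\alpha_2^2$ and $Q_{12}=P\alpha_1^2+S\alpha_2^2-W\alpha_1\alpha_2$, the maximum is

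$$
F(r)=\frac{S+(1+d+W)\,r+Pr^2}{S+(d+PS-W^2/4)\,r+dPr^2}. \tag{6}
$$

## III. RESULTS

**Atoms.** Let $\eta_0(b)$ be the exact Boltzmann viscosity without dimers. It increases with $b$, since $\sigma_{11}$ decreases. Here $w_2=4\pi\sqrt{t/T}/(t+b)$, and Eq. (5) gives $2T/\nu_2\le\eta_0\le2T/\tilde\nu_2$. The average in $\tilde\nu_2$ is elementary. For $\nu_2$, concavity of $t/(t+b)$ gives $\int_0^\infty t^3e^{-t}dt/(t+b)\le6/(3+b)$. Therefore, at all couplings,

$$
1\le\frac{\eta_0(b)}{\eta_U\,(1+b/3)}\le\frac{256}{75\pi}<1.087,\qquad \eta_U=\frac{15\,T^{3/2}}{32\sqrt\pi}=2.768\,n\,\theta^{3/2}. \tag{7}
$$

For $b\gg1$ the atoms scatter like rigid spheres and $\eta_0\to\kappa\eta_Ub/3$. The constant $\kappa=1.016034$ is the known ratio of the exact rigid-sphere viscosity to its first approximation [13].

**Atoms and dimers.** An appreciable dimer fraction requires $b\gtrsim L\gg1$. All thermal collisions are then near threshold and isotropic, with

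$$
\sigma_{11}=2\pi a^2,\qquad\sigma_{12}=4\pi a_{ad}^2,\qquad\sigma_{22}=8\pi a_{dd}^2 . \tag{8}
$$

Exact few-body calculations give $a_{ad}=1.17907\,a$ [14] and $a_{dd}=0.5986(5)\,a$ [15].

Let $f$ be the exact viscosity for the cross sections (8), divided by its value at $r=0$. It depends only on the composition. Effective-range terms and $s$-$p$ interference change the cross sections by a fraction $O(t/b)$. Because Eq. (2) is stationary, the first-order change in $\eta$ is the average of that fraction over the dissipation of the maximizer, which is $O(1/b)$. For $b<L/2$ we have $f=1+O(\chi)$. Together with Eq. (1), this gives, uniformly in the coupling,

$$
\boxed{\;\eta=\eta_0(b)\,f(\chi)\,[1+O(1/L)],\qquad \frac\eta s=\frac{\eta_0(b)}{nL}\,h(\chi)\,[1+O(1/L)]\;} \tag{9}
$$

where $h=f/(1-\chi/2)=f\,(1+2r)/(1+r)$. Since $\eta_0$ is even in $a$, $f$ is the ratio of the viscosities at scattering lengths $a$ and $-a$.

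To bound $f$, we measure the $Q_{ij}$ in units such that the right side of Eq. (2) equals $f$. Both pure gases are rigid-sphere gases, whose viscosities scale as $\sqrt{m_i}/\sigma_{ii}$. Equation (2) for each pure gas then implies, for all $\phi$,

$$
Q_{11}\ge\alpha_1^2,\qquad Q_{22}\ge d\,\alpha_2^2,\qquad d=2\sqrt2\,(a_{dd}/a)^2=1.0135 . \tag{10}
$$

For a constant cross section, $\nu_2\propto\sigma/\sqrt\mu$ and

$$
\frac{\nu_1}{\nu_2}=\frac56,\qquad\frac{\tilde\nu_1}{\nu_1}=\frac{9\pi}{32},\qquad\frac{\tilde\nu_2}{\nu_2}=\frac{75\pi}{256}.
$$

With $\gamma=2\sqrt3\,(a_{ad}/a)^2/27=0.17836$, the trial functions give $Q_{11}=\kappa\alpha_1^2$, $Q_{22}=\kappa d\alpha_2^2$ and

$$
Q_{12}=\kappa\gamma\,[10(\alpha_1-\alpha_2)^2+3(2\alpha_1+\alpha_2)^2].
$$

For arbitrary $\phi$, the second line of Eq. (5) gives

$$
Q_{12}\ge\kappa\gamma\Big[\frac{45\pi}{16}(\alpha_1-\alpha_2)^2+\frac{225\pi}{256}(2\alpha_1+\alpha_2)^2\Big]=P\alpha_1^2+S\alpha_2^2-W\alpha_1\alpha_2, \tag{11}
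$$

with $P=3.603$, $S=2.102$ and $W=1.201$. Applying Eq. (6) to both cases,

$$
\frac1\kappa\,\frac{2.319+3.440r+3.924r^2}{2.319+9.603r+3.977r^2}\;\le f\le\;\frac{2.102+3.214r+3.603r^2}{2.102+8.225r+3.651r^2}. \tag{12}
$$

Table I lists representative values.

*TABLE I. Bounds from Eq. (12), rounded outward.*

| $\chi$ | 0.2 | 0.4 | 0.6 | 0.7 | 0.8 |
|---|---|---|---|---|---|
| $f\ge$ | 0.772 | 0.644 | 0.594 | 0.606 | 0.654 |
| $f\le$ | 0.804 | 0.681 | 0.634 | 0.646 | 0.692 |
| $h\ge$ | 0.858 | 0.805 | 0.849 | 0.933 | 1.090 |
| $h\le$ | 0.893 | 0.852 | 0.905 | 0.993 | 1.154 |

Comparing coefficients in the upper bound shows that $f<1$ for every $r>0$. At any fixed dimer fraction, the BEC side is therefore less viscous than the mirror point on the BCS side. Near $\chi=1$ this uses $d>1$, that is, $a_{dd}>0.5946\,a$. The two pure gases have almost the same viscosity, since $f\to1/d=0.987$ as $\chi\to1$. The dip between them comes from the large atom-dimer cross section.

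We also need lower bounds valid for all $r$. Write the left side of Eq. (12) as $N/(\kappa D)$. Then

$$
\begin{aligned}
N-0.604\,D&=0.918-2.360r+1.522r^2,\\
(1+2r)N-0.813\,(1+r)D&=0.434-1.615r-0.236r^2+4.615r^3 .
\end{aligned}
$$

The quadratic has negative discriminant. The cubic has its minimum on $r>0$ at $r=0.36$, where it equals $0.037$. Hence

$$
f>0.594,\qquad h>0.80\qquad\text{for all }r. \tag{13}
$$

**Uniqueness of the dip.** Extrema of a mixture's viscosity are familiar in the first Chapman-Enskog approximation [16], and rigid-sphere mixtures have been solved numerically to high order [17]. We now prove, for the full collision operator, that $f$ and $h$ each have exactly one stationary point.

On functions transforming like $c_xc_y$, the rigid-sphere forms $Q_{11}$ and $Q_{22}$ are coercive in the norm $\langle(1+c)\phi^2\rangle$ [18], and $Q_{12}$ is bounded and nonnegative. The maximizer of Eq. (2) thus exists, and $f$ is analytic for $0<r<\infty$.

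Fix $r$ and freeze the maximizer $\phi$. Let $R$ be the quotient in Eq. (2) with this $\phi$, regarded as a function of composition. Then $f\ge R$ everywhere, with equality at the chosen $r$. With primes denoting $d/d\ln r$, it follows that $(\ln f)'=(\ln R)'$ and $(\ln f)''\ge(\ln R)''$ there.

Let $e_{12}$ and $e_{22}$ be the fractions of the denominator contributed by $rQ_{12}$ and $r^2Q_{22}$. Put $u=r\alpha_2/(\alpha_1+r\alpha_2)$ and $\tau=-(\ln f)'$. Differentiation gives

$$
-\tau=2u-e_{12}-2e_{22},\qquad(\ln R)''=2u(1-u)-e_{12}-4e_{22}+(e_{12}+2e_{22})^2 .
$$

Equation (11) implies $e_{12}\ge fK$, where

$$
K=Pr(1-u)^2+Su^2/r-Wu(1-u)\ge0 .
$$

Eliminating $e_{22}$, we find

$$
(\ln f)''\ge fK-2u(1-u)-2\tau(1-2u)+\tau^2 . \tag{14}
$$

At a stationary point of $f$ we have $\tau=0$, and the right side is a quadratic form in $(1-u,u)$. It is positive definite if $4PSf^2>(Wf+2)^2$, that is, if $f>0.465$. By Eq. (13) this always holds, so every stationary point of $f$ is a strict minimum.

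For $h$, put $\xi=r/(1+r)$. The logarithm of $h/f=(1+2r)/(1+r)$ has first derivative $\chi-\xi$ and second derivative $(\chi-\xi)(1-\chi-\xi)$. At a stationary point of $h$ we therefore have $\tau=\chi-\xi=r/[(1+r)(1+2r)]$, and Eq. (14) becomes

$$
(\ln h)''\ge fK-2u(1-u)-\tau(1+2\xi-4u).
$$

Completing a square gives $1+2\xi-4u\le4(1-u)^2/(3-2\xi)$. For any lower bound $f_0$ on $f$, it follows that

$$
(\ln h)''\ge f_0K-2u(1-u)-rH(1-u)^2,\qquad H=\frac{4}{(1+2r)(3+r)} .
$$

This form is positive definite if

$$
4Sf_0(Pf_0-H)>(Wf_0+2)^2 . \tag{15}
$$

We check Eq. (15) in two ranges, using Eq. (13).

- For $r\ge1$, take $f_0=0.594$ and use $H\le1/3$. The left side exceeds $9.0$ and the right side is below $7.4$.
- For $r\le1$, take $f_0=0.8(1+r)/(1+2r)$. After multiplication by $(1+2r)^2(3+r)$, the difference of the two sides is $4.95+11.89r-6.28r^2-5.23r^3$, which is positive.

Thus every stationary point of $h$ is also a strict minimum. Two minima would be separated by a maximum, so each function has at most one. Table I shows that each has one, and with Eq. (13) it gives

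$$
\begin{aligned}
0.594<f_{\min}<0.634&\quad\text{at}\quad0.4<\chi<0.8,\\
0.80<h_{\min}<0.852&\quad\text{at}\quad0.2<\chi<0.7 .
\end{aligned}\tag{16}
$$

**The two minima.** Now vary $1/(k_Fa)$ at fixed large $\theta$. By Eq. (1), the gas turns from atoms into dimers in the window $b=L+O(1)$. Across this window $\eta_0$ is constant up to a fraction $O(1/L)$, so $\eta$ and $\eta/s$ inherit the minima of $f$ and $h$. Outside it, $f$ and $h$ approach constants and $\eta_0$ grows with $b$. There is therefore one other minimum, at $b\to0$, and by Eqs. (7) and (13) it is the global one. Any further dip has a relative depth that vanishes as $\theta\to\infty$. The small displacement of the global minimum studied in Ref. [5] is beyond the accuracy of Eq. (9).

Using $b=2/[\theta(k_Fa)^2]$ and Eq. (1), the second minimum lies at

$$
\frac1{k_Fa}=\sqrt{\frac\theta2\Big(\frac32\ln\theta+C\Big)},\qquad C=\ln\frac{\chi}{(1-\chi)^2}-0.755 . \tag{17}
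$$

As $\theta\to\infty$, Eq. (16) confines $C$ to $(-0.65,\,2.25)$ for $\eta$ and to $(-1.92,\,1.30)$ for $\eta/s$. Inserting $\eta_0\simeq\kappa\eta_UL/3$ in Eq. (9), the values at the respective minima obey

$$
0.83<\lim_{\theta\to\infty}\frac{\eta/n}{\theta^{3/2}\ln\theta}<0.90,\qquad 0.75<\lim_{\theta\to\infty}\frac{\eta/s}{\theta^{3/2}}<0.80 . \tag{18}
$$

The same dip is crossed on cooling at fixed $0<k_Fa\ll1$, near $T\simeq E_b/L$. Below that temperature, and while the dimers remain nondegenerate, Eq. (9) gives $\eta\propto\sqrt T/a^2$. This replaces the growth as $e^{E_b/2T}$ that results when dimer-dimer collisions are omitted [6].

## IV. DIMERS & THE PERFECT FLUID

In Ref. [3], $\eta/s$ falls by a factor of about 2.5 between unitarity and the minimum. We can ask whether collisions of dimers could produce such a drop if their cross sections were as large as possible.

Consider a nondegenerate mixture of any composition, with arbitrary elastic $s$-wave amplitudes. Unitarity of the scattering matrix requires

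$$
\sigma_{11}\le2\pi/k^2,\qquad\sigma_{12}\le4\pi/k^2,\qquad\sigma_{22}\le8\pi/k^2 .
$$

By Eq. (2), the viscosity is smallest when all three are saturated. Then $w_\ell\propto k^2\sigma\,\mu^{-3/2}t^{-1/2}$ and $\nu_1/\nu_2=5/4$. In units of $T/\eta_U$, the trial functions give $Q_{11}=\alpha_1^2$, $Q_{22}=\sqrt2\,\alpha_2^2$ and

$$
Q_{12}=\frac{\sqrt3}{6}\,[5(\alpha_1-\alpha_2)^2+(2\alpha_1+\alpha_2)^2].
$$

Equation (6) yields

$$
\frac{\eta}{\eta_U}\ge\frac{\sqrt3+(1+\sqrt2+\sqrt3)\,r+\frac32\sqrt3\,r^2}{\sqrt3+(\sqrt2+\frac{15}4)\,r+\frac32\sqrt6\,r^2}\ge\max\Big\{\frac1{\sqrt2},\;1-\frac\chi2\Big\}. \tag{19}
$$

The last step follows by clearing denominators and comparing coefficients of $r$.

By Eqs. (7) and (19), $\eta$ cannot fall below its value at unitarity by more than a factor $256\sqrt2/(75\pi)<1.54$. Moreover, the viscosity per particle, counting a dimer as one particle, never falls below $\eta_U/n$. These bounds do not test the QMC data directly, because that gas is degenerate. They show that a drop by 2.5 needs another ingredient, such as quantum statistics, breakup, higher partial waves, or an increase of the entropy.

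The corrections to Eq. (9) decrease only as $1/\ln\theta$. We have not determined the temperature at which the second minimum first appears, nor which minimum connects to the one seen in Refs. [2,3]. Inserting energy-dependent atom-dimer and dimer-dimer phase shifts in Eq. (5) would give bounds free of this logarithmic error.

To summarize, we have obtained the leading high-temperature shear viscosity of the zero-range Fermi gas at all couplings, with two-sided bounds that hold for the full collision operator. Both $\eta$ and $\eta/s$ have two minima, one at unitarity and one where dimers form. At the second, atom-dimer collisions lower $\eta$ by 36–41% and $\eta/s$ by 14–20% relative to the mirror point on the BCS side.
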